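\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}
\title[Liouville type theorems without Lipschitz conditions]{Liouville type theorems in exterior domains without Lipschitz conditions: fractional and higher order equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
\[
(-\Delta)^{\frac{\alpha}{2}}u=f(x,u)
\]
outside a smooth, strictly star-shaped obstacle in $\R^n$, with zero boundary data and no prescribed behaviour at infinity. For $0<\alpha\le2$, we prove the Liouville theorem of Dai and Qin without its monotonicity and Lipschitz hypotheses: the subcritical term $f$ need not even be continuous. For $\alpha=2m<n$, we prove Liouville theorems for the Navier and Dirichlet problems with a nondecreasing $f$, again with no Lipschitz condition. Critical growth is allowed for the Navier problem, and for the Dirichlet problem outside a ball. Outside a ball, for $1\le\alpha<n$ and $p>1$, it follows that these problems with $f=|x|^au^p$ have a positive solution exactly when $p>\frac{n+\alpha+2a}{n-\alpha}$. The proofs compare superlevel intervals along rays.
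\end{abstract}
\maketitle
{\small {\bf Keywords:} Liouville theorems, exterior domains, non-Lipschitz nonlinearities, Navier and Dirichlet problems, critical exponent.}

\section{Introduction}

This paper is devoted to the nonexistence of nontrivial solutions of
\begin{equation}\label{P}
\begin{cases}
(-\Delta)^{\frac{\alpha}{2}}u=f(x,u),\quad u\ge0, & x\in\Omega,\\
u=0, & x\in\R^n\setminus\Omega,
\end{cases}
\end{equation}
where $n\ge2$, $0<\alpha\le2$ and $\Omega=\R^n\setminus\overline{\mathcal O}$. The obstacle $\mathcal O\ni0$ is a bounded smooth domain whose outer unit normal $\nu$ satisfies $x\cdot\nu>0$ on $\partial\mathcal O$. Throughout, $f:\Omega\times[0,\infty)\to[0,\infty)$ is bounded on compact sets. For $\alpha=2$ we take $u\in C^2(\Omega)\cap C(\R^n)$. For $\alpha<2$ we take $u\in C^{1,1}_{loc}(\Omega)\cap C(\R^n)$ with $\int u(1+|x|)^{-n-\alpha}dx<\infty$, and
\[
(-\Delta)^{\frac{\alpha}{2}}u(x)=C_{n,\alpha}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+\alpha}}dy .
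\]
For $\alpha=2m$, $m\in\mathbb N$, we also study the Navier problem
\begin{equation}\label{N}
(-\Delta)^mu=f(x,u),\ \ u\ge0\ \text{ in }\Omega,\qquad u=\Delta u=\dots=\Delta^{m-1}u=0\ \text{ on }\partial\Omega,
\end{equation}
with $u\in C^{2m}(\Omega)\cap C^{2m-2}(\overline\Omega)$, and the Dirichlet problem
\begin{equation}\label{D}
(-\Delta)^mu=f(x,u),\ \ u\ge0\ \text{ in }\Omega,\qquad u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0\ \text{ on }\partial\Omega,
\end{equation}
with $u\in C^{2m}(\overline\Omega)$. We write $\gamma:=\frac{n-\alpha}{2}$ and $p_s(\tau):=\frac{n+\alpha+2\tau}{n-\alpha}$, with $p_s(\tau):=+\infty$ if $\alpha\ge n$. A ball always means a ball centered at $0$.

\begin{defn}\label{def}
We call $f$ \emph{at most critical} if $\mu^{\gamma+\alpha}f(\mu x,\mu^{-\gamma}u)$ is nondecreasing in $\mu\ge1$ for all $x\in\Omega$ and $u\ge0$. We call $f$ \emph{subcritical} if, in addition, this function is strictly increasing whenever $u>0$.
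\end{defn}

The following conditions will be referred to. The first three come from \cite{DQ}, except that we allow $\tau=-\alpha$ in every dimension.

\noindent$(\mathbf{f_1})$ $f(x,u)$ is nondecreasing in $u$.

\noindent$(\mathbf{f_2})$ For some $\vartheta<\frac\alpha n$, the function $\operatorname{dist}(x,\partial\Omega)^\vartheta f(x,u)$ is locally Lipschitz in $u$, uniformly for bounded $x$.

\noindent$(\mathbf{f_3})$ There are an open cone $\mathcal C\neq\emptyset$ with vertex $0$, $c>0$, $\tau\ge-\alpha$ and $0<p<p_s(\tau)$ such that $f(x,u)\ge c|x|^\tau u^p$ for all $u\ge0$ and all large $x\in\mathcal C$.

\noindent$(\mathbf{f_4})$ There are $c>0$, $\tau>-\alpha$ and $p>1$ such that $f(x,u)\ge c|x|^\tau u^p$ for all $u\ge0$ and all large $x$.

\noindent$(\mathbf{f_5})$ There is $q>1$ such that $f(x,su)\le s^qf(x,u)$ for $0\le s\le1$.

For $\alpha=2$, exterior Liouville theorems were obtained by Reichel and Zou \cite{RZ} with moving spheres. Using their method of scaling spheres \cite{DQ0}, Dai and Qin \cite[Theorem 1.7]{DQ} proved that \eqref{P} has only the zero solution outside a ball when $f$ is subcritical and satisfies $(\mathbf{f_1})$, $(\mathbf{f_2})$ and $(\mathbf{f_3})$. In \cite{DQ2} they extended the method to complements of star-shaped sets, which need not be smooth, and considered critical growth and higher orders as well. The standing assumptions there are $(\mathbf{f_1})$, an $L^q$ version of $(\mathbf{f_2})$, and a lower bound as in $(\mathbf{f_3})$ with $p\ge1$. Guo and Liu \cite{GL} treated $\Delta^2u=u^p$ outside a ball, for $1<p\le\frac{n+4}{n-4}$ under Navier conditions and for $1<p<\frac{n+4}{n-4}$ under Dirichlet conditions. They left the critical Dirichlet problem open for nonradial solutions. Higher order Lane--Emden systems outside a ball are studied in \cite{GP}.

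Our first result shows that both $(\mathbf{f_1})$ and $(\mathbf{f_2})$ are superfluous for \eqref{P}.

\begin{thm}\label{T1}
Let $n\ge2$ and $0<\alpha\le2$. If $f$ is subcritical and satisfies $(\mathbf{f_3})$, then every solution of \eqref{P} vanishes identically.
\end{thm}

\begin{rem}
Theorem \ref{T1} contains \cite[Theorem 1.7]{DQ}. Indeed, when a solution exists, $(\mathbf{f_2})$ makes $f$ bounded on compact sets, and it extends the monotonicity in Definition \ref{def} to $u=0$. New examples are $f=|x|^au^ph(|x|^\gamma u)$ with $a\ge-\alpha$ and $0<p<p_s(a)$, where $h$ is an \emph{arbitrary} function with values in $[1,2]$. When $\alpha<2$, the proof only needs $f$ to be at most critical.
\end{rem}

For higher orders we obtain the following result on the boundary value problems themselves. No sign is assumed for $(-\Delta)^ku$, $0<k<m$.

\begin{thm}\label{T2}
Let $\alpha=2m$ and let $f$ satisfy $(\mathbf{f_4})$.

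\emph{(i)} If $2m<n$, and $f$ is subcritical and satisfies $(\mathbf{f_1})$ and $(\mathbf{f_3})$, then every solution of \eqref{N} or of \eqref{D} vanishes identically.

\emph{(ii)} If $2m\ge n$, then every solution of \eqref{N} vanishes identically.
\end{thm}

\begin{rem}
The higher order result \cite[Theorem 1.11]{DQ} concerns an integral equation, and its application to \eqref{N} is left conditional in \cite[Remark 1.13]{DQ}. Some extra hypothesis, such as $p>1$ in $(\mathbf{f_4})$, is unavoidable. For even $m$, the radial solution of $\Delta^mu=u$ with $\Delta^ku=0$ and $\partial_r\Delta^ku=1$ at $r=1$ ($0\le k<m$) is positive for all $r>1$. Yet $f=u$ is subcritical and satisfies $(\mathbf{f_1})$--$(\mathbf{f_3})$. Note also that (i) requires no positivity of the Green's function of \eqref{D}.
\end{rem}

For superlinear $f$ we reach critical growth.

\begin{thm}\label{T3}
Let $\alpha<n$, and let $f$ be at most critical and satisfy $(\mathbf{f_4})$ and $(\mathbf{f_5})$. Then \eqref{P} and \eqref{N} have only the zero solution. So does \eqref{D} if $\mathcal O$ is a ball.
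\end{thm}

\begin{cor}\label{C}
Let $\mathcal O$ be a ball, $\alpha<n$, $a\in\R$, $p>1$ and $f=|x|^au^p$. If $\alpha<1$, assume also that $p<\frac{1+\alpha}{1-\alpha}$. Then each of the problems \eqref{P}, \eqref{N}, \eqref{D} has a nontrivial solution if and only if $p>p_s(a)$.
\end{cor}

In particular, the critical Dirichlet problem left open in \cite{GL} has no nontrivial solution, and the same is true for every order $2m<n$. For pure powers, the cases $\alpha\le2$ and the Navier problem outside a ball overlap with the works quoted above.

\begin{rem}
The condition $(\mathbf{f_3})$ cannot be deleted from Theorem \ref{T1}. For $-\frac{n+\alpha}{2}<a<-\alpha$, the function $f=|x|^a$ is subcritical and its Green potential solves \eqref{P}. Star-shapedness cannot be deleted from Theorem \ref{T3}. The equation $-\Delta u=u^{\frac{n+2}{n-2}}$ has a positive solution in an annulus with zero boundary values \cite{KW}, and an inversion about an interior point gives a solution outside two disjoint round obstacles. We do not know whether $(\mathbf{f_1})$ can be removed when $m\ge2$, or whether Theorem \ref{T3} holds for \eqref{D} with $m\ge2$ and a general $\mathcal O$.
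\end{rem}

The main step is to show that $|x|^\gamma u$ is nondecreasing along rays (Theorems \ref{M1} and \ref{M2}). In the variable $t=\ln|x|$ we cut the superlevel sets into intervals, and we sum the equation over the endpoints of those intervals whose midpoint is less than $\lambda$. The interactions among the selected intervals cancel, and their interactions with the other intervals have a sign.

This sign property of a pair of intervals is known. It underlies continuous Steiner symmetrization, which Brock \cite{Br} applied to non-Lipschitz equations; see \cite{CHVY,DV} for nonlocal energies. It was brought to Liouville theorems in OpenAI's proof of the H\'enon--Lane--Emden conjecture \cite{OA}, and developed in \cite{MW,LLZ,HLZ,Le}. Those works use it to prove energy bounds for entire solutions. Here the intervals lie on rays and are selected by their midpoints. As the domain is exterior, the selected intervals stay in a bounded set, and no energy bound at infinity is needed.

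Below, $c$ and $C$ are positive constants that may depend on the data, on $u$, and in Section 2 on $\lambda$. They do not depend on $\eps$, $\eps_0$ or $\delta$ unless indicated.

\section{Proof of Theorem \ref{T1}}

\subsection{Preliminaries}
Let $\alpha<n$ and let $f$ be at most critical. After a dilation, $\Omega\subset\{|x|>1\}$. Write $x=e^t\theta$ and $\xi=(t,\theta)\in Z:=\R\times\Sp$, and regard $\Omega$ also as a subset of $Z$. Let $F:=f(x,u)$ in $\Omega$, extend $u$ and $F$ by zero, and put
\[
v:=|x|^\gamma u,\qquad \rho:=|x|^{\gamma+\alpha}F,\qquad g(t,\theta,s):=e^{(\gamma+\alpha)t}f(e^t\theta,e^{-\gamma t}s).
\]
Then $\rho=g(t,\theta,v)$ in $\Omega$. By Definition \ref{def}, $g$ is nondecreasing in $t$, and strictly so for $s>0$ if $f$ is subcritical. By the equation, $\rho$ is continuous in $\Omega$. It is also bounded on bounded sets, because $\rho\le g(t_1,\theta,v)$ for $t\le t_1$.

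Set
\[
D(\xi,\xi')^2:=2\cosh(t-t')-2\theta\cdot\theta'=\frac{|x-x'|^2}{|x||x'|}.
\]
We use the same letter for a kernel and for its integral operator. A prime on a function on $Z$ means evaluation at $\xi'$. The Riesz potential $I_\alpha$, with kernel $c_{n,\alpha}|x-x'|^{\alpha-n}$, corresponds to $K:=c_{n,\alpha}D^{\alpha-n}$; that is, $|x|^\gamma I_\alpha F=K\rho$.

We say that $w$ \emph{decays in the mean} if $R^{-n}\int_{R<|x|<2R}|w|\,dx\to0$ as $R\to\infty$. By dominated convergence, this holds for $I_\alpha F$ whenever $\int F|x|^{\alpha-n}dx<\infty$. Fix a smooth function $0\le\zeta\le1$ that vanishes near $\overline{\mathcal O}$ and equals $1$ for large $|x|$.

\begin{lem}\label{rep}
If $u$ solves \eqref{P}, then for some $\ell\ge0$,
\begin{equation}\label{R}
\int_Z\rho e^{-\gamma t}d\xi=\int_\Omega F|x|^{\alpha-n}dx<\infty,\qquad v=K\rho+\ell e^{\gamma t}+O(e^{-\gamma t})\quad(t\to+\infty).
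\end{equation}
If $\ell=0$, then $v\le K\rho$.
\end{lem}

\begin{proof}
We have $(-\Delta)^{\alpha/2}(\zeta u)=F+\varphi$ in $\R^n$, with $|\varphi|\le C(1+|x|)^{-n-\alpha}$. Hence $I_\alpha\varphi=O((1+|x|)^{\alpha-n})$, and $\zeta u-I_\alpha\varphi$ is $\alpha$-superharmonic and bounded below. By the Riesz decomposition theorem \cite[Chapter I]{La}, such a function is the sum of a convergent Riesz potential and a constant, here $I_\alpha F+\ell$. Since $u\ge0$ and $I_\alpha F$ decays in the mean, $\ell\ge0$.

If $\ell=0$, then $I_\alpha F-u$ is continuous, $\alpha$-harmonic in $\Omega$, nonnegative outside $\Omega$, and tends to $0$ at infinity. So it is nonnegative.
\end{proof}

Let $\phi\ge0$ be lower semicontinuous and locally bounded on $Z$, with $\phi=0$ for $t\le0$. For $s>0$ and $\theta\in\Sp$, the set $\{t:\phi(t,\theta)>s\}$ is a disjoint union of open intervals $I=(t_-,t_+)$, with midpoints $c_I\in(0,+\infty]$. Given $0<\lambda<\infty$, call $I$ \emph{selected} if $c_I<\lambda$. Define
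\[
\phi_\lambda(t,\theta):=\int_0^\infty\sum_{I\text{ selected}}\mathbf 1_I(t)\,ds,\qquad \phi^\lambda:=\phi-\phi_\lambda,\qquad \phi^\infty(t,\theta):=\inf_{t'\ge t}\phi(t',\theta).
\]
The endpoints of the interval containing $t$ are semicontinuous in $(t,\theta,s)$, so these functions are measurable. A selected interval lies in $(0,2\lambda)$, and any other interval has $t_+>\lambda$. This gives the following facts.

\begin{itemize}
\item[(a)] $\phi_\lambda=0$ for $t\ge2\lambda$, and $\phi^\lambda(t,\theta)\ge\inf_{[t,2\lambda]}\phi(\cdot,\theta)$ for $t\le2\lambda$.
\item[(b)] $\phi^\lambda$ is nondecreasing in $t$ for $t\le\lambda$. As $\lambda\uparrow\infty$ it decreases to $\phi^\infty$, which is the contribution of the unbounded intervals.
\item[(c)] On each segment of a line $\theta=\mathrm{const}$, the oscillation of $\phi_\lambda$ is at most that of $\phi$.
\item[(d)] For locally Lipschitz $\Psi$,
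\[
\int_Z\phi_\lambda\,\partial_t\Psi\,d\xi=\langle\Psi\rangle_\phi:=\int_{\Sp}\int_0^\infty\sum_{I\text{ selected}}\big(\Psi(t_+,\theta)-\Psi(t_-,\theta)\big)\,ds\,d\theta .
\]
\end{itemize}
On a compact set near which $\phi$ is Lipschitz, the endpoints carry finite total mass by the coarea formula. So $\langle\Psi\rangle_\phi=-\int\Psi\,\partial_t\phi_\lambda$ for continuous $\Psi$ supported in such a set.

\begin{lem}\label{pair}
Let $k$ be a nonincreasing, locally Lipschitz function of $D>0$, and suppose $\iint\phi_\lambda|\partial_tk|\phi'<\infty$. Then
\[
Q(k):=\iint\phi_\lambda\,\partial_tk\,\phi'\ge0,\qquad \iint\phi_\lambda\,\partial_tk\,(\phi^\lambda-\phi^\infty)'\ge0 .
\]
Suppose that these assumptions hold for $k_\eps=\max\{D,\eps\}^{-n-\alpha}$, and that $\phi_\lambda$ and $\phi^\lambda$ are nonzero in $L^1_{loc}$. Then $\liminf_{\eps\to0}Q(k_\eps)>0$.
\end{lem}

\begin{proof}
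As $\partial_tk$ is antisymmetric in $(\xi,\xi')$, we may replace $\phi'$ by $(\phi^\lambda)'$ in $Q$. Both integrals are then superpositions of terms $\int_I\int_J\partial_tk\,dt'dt$, with $\theta\ne\theta'$ fixed and $c_I<\lambda\le c_J$.

Let $\Lambda(h):=|I\cap(J+h)|$. If $J$ is bounded, $\Lambda$ is symmetric and decreasing about $c_I-c_J<0$. If $J$ is unbounded, $\Lambda$ decreases from $|I|$ to $0$. In both cases $\Lambda(-h)-\Lambda(h)$ is nonnegative for $h>0$ and is not identically zero. Since $k$ is even in $h=t-t'$ and nonincreasing in $|h|$,
\[
\int_I\int_J\partial_tk\,dt'dt=\int_0^\infty|\partial_hk|\,\big(\Lambda(-h)-\Lambda(h)\big)\,dh\ge0 .
\]
For $k_\eps$, the factor $|\partial_hk_\eps|$ increases to a strictly positive limit as $\eps\downarrow0$. Monotone convergence gives the last assertion.
\end{proof}

\subsection{The non-critical order cases $\alpha<n$}

\begin{thm}\label{M1}
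Let $0<\alpha\le2$ and $\alpha<n$. Let $f$ be at most critical, and subcritical if $\alpha=2$. Then for every solution of \eqref{P}, $|x|^\gamma u(x)$ is nondecreasing along every ray from the origin.
\end{thm}

\begin{proof}
We may assume $u\not\equiv0$, so that $u>0$ in $\Omega$ by the strong maximum principle. The equation reads $Pv=\rho$ in $\Omega$, where $P=\gamma^2-\Delta_Z$ if $\alpha=2$, and
\[
Pv=c_0v+C_{n,\alpha}\,P.V.\int_Z\frac{v-v'}{D^{n+\alpha}}\,d\xi'\qquad\text{if }\alpha<2 .
\]
The latter formula follows by writing $u=|x|^{-\gamma}v$ and using $(-\Delta)^{\alpha/2}|x|^{-\gamma}=c_0|x|^{-\gamma-\alpha}$.

Fix $T$ with $\partial\Omega\subset\{t<T-1\}$. Fix $\lambda>T$ and put $w:=v_\lambda$. By (b) and continuity, it suffices to prove that $w=0$ a.e. At the endpoints of a selected interval of $v$ we have $v(t_-)=v(t_+)=s>0$. Therefore
\begin{equation}\label{two}
\rho(t_-,\theta)=g(t_-,\theta,s)\le g(t_+,\theta,s)=\rho(t_+,\theta),
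\end{equation}
with strict inequality if $f$ is subcritical.

Let $d(x):=\operatorname{dist}(x,\partial\Omega)$. Every ray meets $\partial\Omega$ once. In $\Omega$ the function $d$ increases along rays, and $\partial_td\ge c$ near $\partial\Omega$.

\emph{Step 1. The case $\alpha=2$.} As $F$ is locally bounded, $u\in C^1(\overline\Omega)$. Hopf's lemma and $x\cdot\nu>0$ give $\partial_tv>0$ near $\partial\Omega$. Since $\partial_tv(t_+,\theta)\le0$, the right endpoints of the selected intervals stay in a compact subset of $\Omega$. Their levels $s$ are thus bounded away from zero, and all selected intervals lie in one compact subset of $\Omega$.

Take $k=c_\eps(\eps^2-D^2)_+$, with $c_\eps$ chosen so that $kv-(\int k\,d\xi')v\to\Delta_Zv$ locally uniformly in $\Omega$. Since $\langle v\rangle_v=0$, Lemma \ref{pair} and (d) give
\[
0\le Q(k)=\langle kv\rangle_v\longrightarrow\langle\Delta_Zv\rangle_v=-\langle\rho\rangle_v .
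\]
By the strict form of \eqref{two}, there is no selected interval for a.e.\ $(s,\theta)$. Hence $w=0$ a.e.

\emph{Step 2. Boundary estimates for $\alpha<2$.} We use the theorem of Ros-Oton and Serra \cite{RS}. It states that in a bounded $C^{1,1}$ domain, a solution of the homogeneous Dirichlet problem with bounded right-hand side lies in $C^{\alpha/2}(\R^n)$, and its quotient by $d^{\alpha/2}$ is H\"older continuous up to the boundary.

Apply this to $(1-\zeta)u$ in $\Omega\cap B_R$ with $R$ large, and use the fractional Hopf lemma. We get $v=\psi\,d^{\alpha/2}$ in $\Omega\cap\{t\le2\lambda\}$, where $\psi\ge c$ and $\psi\in C^\beta$ for some $0<\beta<2-\alpha$.

Let $(t,\theta)\in\Omega$ be close to $\partial\Omega$, and let $t_1$ minimize $v(\cdot,\theta)$ on $[t,2\lambda]$. Then $d(t)\le d(t_1)\le Cd(t)$, and so $t_1-t\le Cd(t)$. By (a),
\begin{equation}\label{w}
0\le w(t)\le v(t)-v(t_1)\le d(t)^{\alpha/2}\big(\psi(t)-\psi(t_1)\big)\le Cd(t)^{\alpha/2+\beta}.
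\end{equation}

Write $v=V+Y$ with $V:=K(\rho\mathbf 1_{\{t<T\}})$, and fix $\beta_1\in(\frac\alpha2,\min\{\alpha,1\})$. Then $V\in C^{\beta_1}_{loc}$ and $Y\in C^{\alpha/2}_{loc}$. In $\Omega\cap\{t<T\}$ we have $PY=0$. Inside the obstacle, $Y=-V$ and $PV=0$. Interior estimates for $\alpha$-harmonic functions now give, on both sides of $\partial\Omega$ and for small $d$,
\begin{equation}\label{Y}
|\nabla^jY|\le Cd^{\alpha/2-j},\qquad j=1,2,3 .
\end{equation}
In particular, $V$, $Y$, $w$ and $v^\lambda$ are continuous on each line and locally Lipschitz on it except at one point. Integrals in $t$ are understood as improper at that point, so integration by parts is legitimate.

Let $k_\eps:=C_{n,\alpha}\max\{D,\eps\}^{-n-\alpha}$ and $M_\eps:=c_0+\int k_\eps\,d\xi'\le C\eps^{-\alpha}$, and put $P_\eps\phi:=M_\eps\phi-k_\eps\phi$. The kernel of $P-P_\eps$ is supported in $\{D\le\eps\}$. It is invariant under translations in $t$ and under the point reflection of $Z$ at $\xi$. Hence
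\begin{equation}\label{taylor}
|(P-P_\eps)\phi(\xi)|\le C\eps^{2-\alpha}\sup_{D(\xi,\cdot)\le\eps}|\nabla^2\phi| .
\end{equation}

We claim that $|P_\eps V|\le C$. Fix $\xi$ and a large constant $A$, and split the density of $V$ at $D(\xi,\cdot)=A\eps$. The potential of the inner part is $O(\eps^\alpha)$ everywhere, so it contributes $O(1)$. The potential of the outer part is annihilated by $P$ at $\xi$, and its second derivatives are $O(\eps^{\alpha-2})$ on $\{D(\xi,\cdot)\le\eps\}$. By \eqref{taylor}, it also contributes $O(1)$. This proves the claim.

\emph{Step 3. Conclusion for $\alpha<2$.} Let $\tilde w:=\int_0^\infty s\sum_{I\text{ selected}}\mathbf 1_I\,ds$. As $v=s$ at both endpoints, (d) gives $v\,\partial_tw=\partial_t\tilde w$ in $\Omega$. Since $0\le\tilde w\le vw$, it follows that $\int v\,\partial_tw\,dt=0$ on each line. Therefore
\[
Q(k_\eps)=\int w\,\partial_t(k_\eps v)=\int\partial_tw\,P_\eps v .
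\]
Let $\eta$ be a smooth nonincreasing function of $d$, equal to $1$ for $d\le\delta$ and to $0$ for $d\ge2\delta$, with $|\nabla\eta|\le C/\delta$. Then $\|\nabla\eta\|_{L^1}\le C$. Using $w=V+Y-v^\lambda$, we write $Q(k_\eps)=E_0+E_1+E_2+E_3$, where
\begin{gather*}
E_0=\int(1-\eta)\,\partial_tw\,P_\eps v,\qquad E_1=\int\eta\,\partial_tw\,P_\eps Y,\\
E_2=\int\eta\,\partial_t(Y-v^\lambda)\,P_\eps V,\qquad E_3=\int\eta\,\partial_tV\,P_\eps V .
\end{gather*}

By \eqref{taylor}, $E_0\to-\langle(1-\eta)\rho\rangle_v$ as $\eps\to0$. This limit is nonpositive by \eqref{two}, because $\rho\ge0$ and $1-\eta$ is nondecreasing along rays in $\Omega$.

Next, $E_1=-\int w\,\partial_t(\eta P_\eps Y)$. At points of $\Omega$ with $d\ge A\eps$ we have $P_\eps Y=(P_\eps-P)Y$, so \eqref{Y} and \eqref{taylor} give
\[
|P_\eps Y|+|\partial_tP_\eps Y|\le C\eps^{2-\alpha}d^{\alpha/2-3}.
\]
Where $d<A\eps$, we use $\partial_t(k_\eps Y)=\int\partial_tk_\eps\,(Y'-Y)\,d\xi'=O(\eps^{-1-\alpha/2})$ and \eqref{Y} to get
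\[
|P_\eps Y|+|\partial_tP_\eps Y|\le C\eps^{-\alpha}d^{\alpha/2-1}.
\]
Together with \eqref{w}, these bounds yield
\[
|E_1|\le C_\delta\Big(\eps^{-\alpha}\int_0^{A\eps}r^{\alpha+\beta-1}dr+\eps^{2-\alpha}\int_{A\eps}^1r^{\alpha+\beta-3}dr\Big)\le C_\delta\,\eps^\beta .
\]

On the support of $\eta$, the function $v^\lambda$ is nondecreasing in $t$, and $0\le v^\lambda\le v\le C\delta^{\alpha/2}$. Combined with \eqref{Y} and $|P_\eps V|\le C$, this gives $|E_2|\le C\delta^{\alpha/2}$.

Finally, integration by parts gives
\[
E_3(\eps)=\int\eta V\,\partial_t(k_\eps V)+\int\partial_t\eta\,\Big(V\,k_\eps V-\tfrac12M_\eps V^2\Big).
\]
For fixed $\eps=\eps_0$, this tends to $0$ as $\delta\to0$. Indeed, $V$ is continuous, while $\partial_t\eta$ is bounded in $L^1$ and tends to $0$ in distributions. For $\eps<\eps_0$, the kernel $j:=k_\eps-k_{\eps_0}$ is supported in $\{D\le\eps_0\}$, and $j+D|\partial_tj|\le CD^{-n-\alpha}$. Integrating by parts and using the antisymmetry of $\partial_tj$, we find
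\[
E_3(\eps)-E_3(\eps_0)=-\frac12\iint(V-V')^2\Big(j\,\partial_t\eta+\frac12(\eta-\eta')\,\partial_tj\Big).
\]
We have $|V-V'|\le CD^{\beta_1}$ and $\iint_{D\le r}|\eta-\eta'|\le Cr^{n+1}\|\nabla\eta\|_{L^1}$. Summing over dyadic ranges of $D$ bounds the right-hand side by $C\eps_0^{2\beta_1-\alpha}$.

Let $\eps\to0$, then $\delta\to0$, and then $\eps_0\to0$. We obtain $\limsup_{\eps\to0}Q(k_\eps)\le0$. Since $v^\lambda=v>0$ for $t\ge2\lambda$, Lemma \ref{pair} forces $w=0$ a.e.
\end{proof}

The next lemma is a one-step form of the bootstrap in \cite{DQ}. It holds for every order $\alpha<n$.

\begin{lem}\label{boot}
If $f$ satisfies $(\mathbf{f_3})$ and \eqref{R} holds with $\ell\ge0$, then $v$ is not bounded below by a positive constant for large $t$.
\end{lem}

\begin{proof}
Suppose that $b(t):=\min_{[t,t+1]\times\Sp}v\ge c$ for large $t$. Put $\omega:=\gamma(p_s(\tau)-p)>0$. By $(\mathbf{f_3})$, we have $\rho\ge ce^{\omega t}b(t)^p$ on $[t,t+1]\times(\mathcal C\cap\Sp)$. Since $K\ge c$ for $|t-t'|\le1$, \eqref{R} gives $b\ge ce^{\omega t}b^p-Ce^{-\gamma t}$. Hence $b^{1-p}\ge ce^{\omega t}$ for large $t$, which is impossible if $p\ge1$.

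If $p<1$, then $\tau\ge-\alpha$ means that $\omega\ge(1-p)\gamma$. Thus $b\ge ce^{\gamma t}$, and $\rho\ge ce^{\gamma t}$ far out in the cone. This contradicts $\int\rho e^{-\gamma t}<\infty$.
\end{proof}

If $u\not\equiv0$, Theorem \ref{M1} gives $v\ge\min_\theta v(T,\theta)>0$ for $t\ge T$. This contradicts Lemmas \ref{rep} and \ref{boot}, and proves Theorem \ref{T1} for $\alpha<n$.

\subsection{The critical order case $\alpha=n=2$}
Here the argument is classical. If $u\not\equiv0$, then $u$ is positive and superharmonic. Comparison with $c-\eps\ln|x|$ shows that $u\ge c$ for large $|x|$. By $(\mathbf{f_3})$, $F\ge c|x|^{-2}$ far out in $\mathcal C$, so $\int F=\infty$. The circular mean $\bar u$ then satisfies $r\bar u_r\to-\infty$, which contradicts $\bar u\ge0$. The proof of Theorem \ref{T1} is complete.

\section{Proof of Theorem \ref{T2}}

In this section $\alpha=2m$. We first note that $(\mathbf{f_4})$ makes $u$ decay in the mean, by the test function method \cite{MP}. Let $\chi$ be a standard cutoff for the annulus $\{R<|x|<2R\}$, supported in $\{R/2<|x|<3R\}$, and let $l\ge\frac{2mp}{p-1}$ be an integer. For large $R$,
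\[
cR^\tau\int u^p\chi^l\le\int u\,(-\Delta)^m(\chi^l)\le CR^{-2m+n\frac{p-1}{p}}\Big(\int u^p\chi^l\Big)^{1/p}.
\]
Hence $R^{-n}\int_{R<|x|<2R}u\le CR^{-\frac{2m+\tau}{p-1}}\to0$.

\subsection{The non-critical order cases $2m<n$}
Assume that $f$ is at most critical and that $u$ solves \eqref{N} or \eqref{D} and decays in the mean.

We begin with a representation formula, as in \cite{CDM}. Let $\chi_R$ be a standard radially nonincreasing cutoff, equal to $1$ on $B_R$ and supported in $B_{2R}$. Write $(-\Delta)^m(\zeta u)=F+\varphi$, where $\varphi$ is bounded and has compact support. Integration by parts gives, for fixed $x$,
\[
\zeta u(x)=I_\alpha\big(\chi_R(F+\varphi)\big)(x)+O\Big(R^{-n}\int_{R<|y|<2R}|u|\Big).
\]
By monotone convergence, $\zeta u=I_\alpha F+I_\alpha\varphi$. Thus \eqref{R} holds with $\ell=0$.

The same computation applies to any $U$ that is polyharmonic for large $|x|$ and decays in the mean. It shows that $\nabla^jU=O(|x|^{2m-n-j})$ for all $j$. If such a $U$ is polyharmonic in all of $\Omega$ and satisfies the boundary conditions, then $U=0$. This follows from the maximum principle for \eqref{N}, and from integration by parts for \eqref{D}.

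Now fix $R_0$ with $\zeta=1$ outside $B_{R_0/2}$. For $0\le\sigma\le F$, put
\[
N(\sigma):=\|\sigma\|_{L^{2n}(B_{R_0})}+\int\sigma|x|^{\alpha-n}dx .
\]
The function $\varphi_\sigma:=\sigma-(-\Delta)^m(\zeta I_\alpha\sigma)$ is supported in $\overline{B_{R_0/2}}$, and $\|\varphi_\sigma\|_{L^{2n}}\le CN(\sigma)$. There is a solution $U_\sigma$ of $(-\Delta)^mU_\sigma=\varphi_\sigma$ that satisfies the boundary conditions and decays in the mean. For \eqref{N}, it is obtained by applying the Green operator of $-\Delta$ in $\Omega$ $m$ times. For \eqref{D}, it is given by the Lax--Milgram theorem in the completion of $C_c^\infty(\Omega)$ under $\|\nabla^m\cdot\|_{L^2}$, which embeds in $L^{\frac{2n}{n-2m}}$.

Define
\[
\cG\sigma:=\zeta I_\alpha\sigma+U_\sigma,\qquad \cH\sigma:=I_\alpha\sigma-\cG\sigma=(1-\zeta)I_\alpha\sigma-U_\sigma .
\]
The local $W^{2m,2n}$ estimates up to the boundary \cite{ADN}, and the representation of $\zeta U_\sigma$ as a Riesz potential, give
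\begin{equation}\label{H}
|\cH\sigma|+|x||\nabla\cH\sigma|\le CN(\sigma)|x|^{\alpha-n}\qquad\text{in }\Omega .
\end{equation}
By the uniqueness noted above, $u=\cG F$.

We also need the Pohozaev identities of Mitidieri \cite{Mi} and Pucci--Serrin \cite{PS}. Let $\sigma$ have bounded support, and put $U=\cG\sigma$ and $U_k=(-\Delta)^kU$. Then $B(\sigma):=\int_\Omega\sigma\,(x\cdot\nabla U+\gamma U)\,dx$ satisfies
\begin{equation}\label{Poh}
B(\sigma)=
\begin{cases}
\frac12\int_{\partial\Omega}(x\cdot\nu)\sum_{k=0}^{m-1}\partial_\nu U_k\,\partial_\nu U_{m-1-k} &\text{for \eqref{N}},\\[1mm]
\frac12\int_{\partial\Omega}(x\cdot\nu)\,(\partial_\nu^mU)^2 &\text{for \eqref{D}}.
\end{cases}
\end{equation}
The terms on $\partial B_R$ are $O(R^{2m-n})$ and vanish in the limit. The case of bounded $\sigma$ follows from that of smooth $\sigma$ by approximation in $L^{2n}$. In the Navier case all $U_k$ are nonnegative, so $B(\sigma)\ge0$ for both problems.

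By the \emph{positive cases} we mean \eqref{N}, and \eqref{D} with $\mathcal O$ a ball. In these cases $\cG$ has a kernel $G$ that satisfies, for $x,y\in\Omega$ and $\mu\ge1$,
\begin{equation}\label{G}
0<G(x,y)\le c_{n,\alpha}|x-y|^{\alpha-n},\qquad \mu^{n-\alpha}G(\mu x,\mu y)\ge G(x,y).
\end{equation}
For \eqref{N}, $G$ is the $m$-fold iterate of the Green's function of $-\Delta$. It increases with the domain, and $\Omega\subset\mu^{-1}\Omega\subset\R^n$, which gives \eqref{G}. For \eqref{D} outside $B_1$, \eqref{G} follows from the Kelvin transform of Boggio's formula \cite{GGS},
\begin{equation}\label{Bog}
G(x,y)=C|x-y|^{\alpha-n}\int_0^{\frac{(|x|^2-1)(|y|^2-1)}{|x-y|^2}}\frac{z^{\frac\alpha2-1}}{(1+z)^{n/2}}\,dz .
\end{equation}
In the positive cases the normal derivatives in \eqref{Poh} increase with $\sigma$. They are strictly positive for $\sigma\ne0$, by Hopf's lemma or by \eqref{Bog}. So $B$ is nondecreasing in $\sigma$, and $B(\sigma)>0$ for $\sigma\neq0$.

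\begin{thm}\label{M2}
Let $\alpha=2m<n$, and let $f$ be at most critical and satisfy $(\mathbf{f_1})$. Let $u\not\equiv0$ solve \eqref{N} or \eqref{D} and decay in the mean.

\emph{(i)} In the positive cases, $u>0$ in $\Omega$ and $|x|^\gamma u$ is nondecreasing along rays.

\emph{(ii)} If $f$ is subcritical, then in all cases $u\ge c|x|^{-\gamma}$ for large $|x|$.
\end{thm}

\begin{proof}
We transfer $\cG$, $\cH$, $N$ and $B$ to $Z$ with the weights that define $v$ and $\rho$. Then $v=\cG\rho$, $\cG=K-\cH$, $B(\sigma)=\int_Z\sigma\,\partial_t\cG\sigma$, and $\rho\not\equiv0$. This time we decompose $\rho$, which is lower semicontinuous on $Z$.

\emph{Step 1. The basic inequality.} Let $(t_-,t_+)$ be a bounded component of $\{\rho(\cdot,\theta)>s\}$. For $t$ in this interval,
\[
g(t,\theta,v(t_+))\le g(t_+,\theta,v(t_+))=s<g(t,\theta,v(t)).
\]
By $(\mathbf{f_1})$, $v(t)>v(t_+)$, and hence $v(t_-)\ge v(t_+)$. So by (d),
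\[
A_\lambda:=\int\rho_\lambda\,\partial_tv=\langle v\rangle_\rho
\]
is nonpositive and nonincreasing in $\lambda$. With $\sigma_\lambda:=\rho^\lambda-\rho^\infty$, we have
\[
A_\lambda=B(\rho_\lambda)+\int\rho_\lambda\,\partial_t\cG\rho^\infty+\int\rho_\lambda\,\partial_tK\sigma_\lambda-\int\rho_\lambda\,\partial_t\cH\sigma_\lambda .
\]
The third term is nonnegative by Lemma \ref{pair}. The lemma applies because $|\partial_tK|\le C(1+D^{-1})K$, $\alpha>1$ and \eqref{R} holds. By \eqref{H}, the last term is at most $CN(\sigma_\lambda)\int\rho e^{-\gamma t}$ in modulus. This tends to $0$ as $\lambda\to\infty$, since $\sigma_\lambda\downarrow0$. Consequently,
\begin{equation}\label{key}
B(\rho_\lambda)+\int\rho_\lambda\,\partial_t\cG\rho^\infty\le A_\lambda+o(1)\le o(1)\qquad\text{as }\lambda\to\infty .
\end{equation}

\emph{Step 2. Proof of (i).} Positivity follows from \eqref{G}. On $Z$, the second inequality in \eqref{G} says that the kernel of $\cG$, extended by zero, does not decrease when $t$ and $t'$ are increased by the same amount. As $\rho^\infty$ is nondecreasing in $t$, so is $\cG\rho^\infty$. Thus \eqref{key} gives $B(\rho_\lambda)\to0$.

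But $B(\rho_\lambda)$ is nondecreasing in $\lambda$, and it is positive unless $\rho_\lambda=0$ a.e. Hence $\rho=\rho^\infty$ a.e., and $v=\cG\rho^\infty$ is nondecreasing in $t$.

\emph{Step 3. Proof of (ii).} Suppose that $\rho^\infty=0$ a.e. Since $B\ge0$, \eqref{key} and the monotonicity of $A_\lambda$ give $A_\lambda=0$ for all $\lambda$.

For a.e.\ $\theta$ we have $\rho^\infty(\cdot,\theta)\equiv0$, so every component $(t_-,t_+)$ of $\{\rho(\cdot,\theta)>s\}$ is bounded. Moreover $v(t_+)>0$. Otherwise $\rho(t)\ge g(t,\theta,0)\ge g(t_+,\theta,0)=s$ for all $t\ge t_+$, which contradicts $\rho^\infty(\cdot,\theta)\equiv0$.

If $v(t_-)=v(t_+)$, then both endpoints lie in $\Omega$ and $\rho(t_-)=\rho(t_+)=s$. This contradicts the strict monotonicity of $g$ in $t$. So $v(t_+)<v(t_-)$ for all these components. As $\rho\not\equiv0$, we get $A_\lambda<0$ for large $\lambda$, a contradiction.

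Therefore $\rho^\infty$ is nonzero in $L^1_{loc}$. The function $K\rho^\infty$ is nondecreasing in $t$, and it is bounded below by a positive constant on $\{t=0\}$. By \eqref{R}, $v\ge K\rho^\infty-Ce^{-\gamma t}\ge c$ for large $t$.
\end{proof}

Theorem \ref{T2}(i) follows from Theorem \ref{M2}(ii) and Lemma \ref{boot}.

\subsection{The cases $2m\ge n$}
The function $U:=(-\Delta)^{m-1}u$ is superharmonic in $\Omega$ and vanishes on $\partial\Omega$. Let $\chi\ge0$ be a radial mollifier supported in $B_{1/2}$. As $u$ decays in the mean,
\[
U(x)\ge\int U(x+|x|y)\chi(y)\,dy=|x|^{2-2m}\int u(x+|x|y)(-\Delta)^{m-1}\chi(y)\,dy=o(|x|^{2-2m}).
\]
The minimum principle gives $U\ge0$. If $U\not\equiv0$, then $U\ge c|x|^{2-n}\ge c|x|^{2-2m}$ for large $|x|$. This is incompatible with the above estimate of its averages. So $U\equiv0$ and $F\equiv0$. By $(\mathbf{f_4})$, $u=0$ for large $|x|$. Since $u$ is polyharmonic, and hence analytic, $u\equiv0$. This completes the proof of Theorem \ref{T2}.

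\section{Proof of Theorem \ref{T3} and Corollary \ref{C}}

\subsection{Proof of Theorem \ref{T3}}
Suppose that $u\not\equiv0$. Note that $(\mathbf{f_5})$ implies $(\mathbf{f_1})$.

For $\alpha<2$, we must have $\ell=0$ in \eqref{R}. Otherwise $(\mathbf{f_4})$ would give $\int F|x|^{\alpha-n}=\infty$. For $\alpha=2m$, we saw in Section 3 that $u$ decays in the mean and that $\ell=0$. By Lemma \ref{rep}, \eqref{G} and Theorems \ref{M1} and \ref{M2}(i), in every case $v$ and $\rho$ are nondecreasing in $t$, and
\[
0<v\le K\rho\quad\text{in }\Omega,\qquad v=K\rho+O(e^{-\gamma t}).
\]
Let $v_*(\theta)$ and $\rho_*(\theta)$ be the limits of $v$ and $\rho$ as $t\to+\infty$. We regard them as functions on $Z$. By monotone convergence, $v_*=K\rho_*$.

We now show that monotonicity is incompatible with superlinearity. For related stability and Schur test arguments in a half space, see \cite{LS}.

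\emph{Step 1. The limit $\rho_*$ is integrable.} Suppose not. Since $K\ge c$ for $|t-t'|\le1$, we then have $b(t):=\min_\theta v(t,\theta)\to\infty$. For a fixed large $t_1$ and all large $t$, $(\mathbf{f_5})$ and $(\mathbf{f_4})$ give $\rho\ge v^qg(t_1,\theta,1)\ge cv^q$. Hence $b\ge cb^q-C$, which is absurd. So $\rho_*\in L^1(\Sp)$, and therefore $v_*\in L^1(\Sp)$.

\emph{Step 2. A Schur test.} Put $\psi:=(v_*-v)/v$, which is finite a.e.\ in $\Omega$. For $t'>t$, $(\mathbf{f_5})$ gives
\[
\rho(t')\ge g(t,\theta,v(t'))\ge\big(v(t')/v(t)\big)^q\rho(t).
\]
Letting $t'\to\infty$, we get $\rho_*-\rho\ge q\rho\psi$ in $\Omega$. Also $v_*-v\ge K(\rho_*-\rho)>0$, because $\rho=0$ for $t\le0$. Thus $\psi>0$ and
\[
qK(\rho\psi)\le v\psi\le\psi K\rho\qquad\text{a.e.\ in }\Omega .
\]
Let $\chi(t):=(1-|t|/L)_+$ and $E:=\int\chi^{2n}\rho\,K\rho<\infty$. From $2\chi^n\chi'^n\le\chi^{2n}\psi'/\psi+\chi'^{2n}\psi/\psi'$ we obtain $\iint K\rho\rho'\chi^n\chi'^n\le E/q$. Equivalently,
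\[
\Big(1-\frac1q\Big)E\le\frac12\iint K\rho\rho'(\chi^n-\chi'^n)^2 .
\]
By homogeneity, $(\chi^n-\chi'^n)^2\le\eps\chi^{2n}+C_\eps|\chi-\chi'|^{2n}$ for every $\eps>0$. For small $\eps$, the first term is absorbed by the left-hand side.

Now $|\chi-\chi'|\le|t-t'|/L$, and $\chi-\chi'$ vanishes if $t,t'\ge L$. Moreover $|t-t'|^{2n}K\le Ce^{-\gamma|t-t'|/2}$, since $D\ge2\sinh(|t-t'|/2)$. With $\rho\le\rho_*$, we conclude that
\[
E\le C\iint K\rho\rho'|\chi-\chi'|^{2n}\le CL^{1-2n}\|\rho_*\|_{L^1(\Sp)}^2\longrightarrow0\qquad(L\to\infty).
\]
But $E$ increases to $\int\rho\,K\rho>0$. This contradiction proves Theorem \ref{T3}.

\subsection{Proof of Corollary \ref{C}}
If $1<p\le p_s(a)$, then $a>-\alpha$ and Theorem \ref{T3} applies.

Let $p>p_s(a)$, so that $\omega:=\gamma(p_s(a)-p)<0$, and take $\mathcal O=B_1$. Each of the three problems has a symmetric, rotation invariant Green's function with $0<G\le c_{n,\alpha}|x-y|^{\alpha-n}$. For $\alpha<2$ it is again given by \eqref{Bog}. A radial solution corresponds to a solution of
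\[
v=\bar G(e^{\omega t}v^p)\qquad\text{on }(0,\infty),
\]
where $\bar G$ is symmetric and $0<\bar G(t,t')\le\bar K(t-t'):=\int_{\Sp}K\,d\theta'$.

The function $\bar K$ decays exponentially, and $\bar K\in L^r(\R)$ whenever $r\ge1$ and $(1-\alpha)r<1$. By our assumption on $p$, some $r>\frac{p+1}{2}$ has this property. By Young's inequality, the operator $S$ with kernel $e^{\frac{\omega(t+t')}{p+1}}\bar G(t,t')$ maps $L^{\frac{p+1}{p}}$ to $L^{p+1}$. It is compact, being a norm limit of operators whose kernels are bounded and have bounded support.

So $\int hSh$ attains its maximum $\kappa>0$ on the unit sphere of $L^{\frac{p+1}{p}}$ at some $h\ge0$, and $Sh=\kappa h^{1/p}$. A suitable multiple $v$ of $e^{-\frac{\omega t}{p+1}}h^{1/p}$ solves the equation. It lies in $L^{p+1}$, because $v\le C\bar K*h$.

Since $v\le\bar K*v^p$, each application of Young's inequality lowers the reciprocal of the integrability exponent of $v$ by at least $\frac{2}{p+1}-\frac1r>0$. After finitely many steps, $v$ is bounded. Then $u=|x|^{-\gamma}v$ is the Green potential of the locally bounded function $|x|^au^p$. By elliptic regularity it is a positive classical solution. This proves Corollary \ref{C}.

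\end{document}
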